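\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\Eq}{\mathrm{Eq}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title[$L$-systems on the large Witt design: a short proof]
{A short proof of the bounds for $L$-systems on the large Witt design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05D05, 05B05}
\keywords{Witt design, Steiner system, entropy, V\'amos configuration}

\begin{document}

\begin{abstract}
Shimizu and Tokushige showed that the largest family of $24$-subsets of an $n$-set with
pairwise intersection sizes in $\{0,1,2,3,4,8\}$ has size $\Omega(n^{316/63})$ and
$O(n^{169/29})$, and gave analogous bounds for other Steiner systems. We give a short
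elementary proof of all these bounds, with the same exponents. A direct entropy argument
replaces Csirmaz's non-Shannon inequality, a counting argument replaces the Golay code and
the uniqueness of the Witt designs, and a doubly stochastic matrix replaces the dimension
formula for generic intersections.
\end{abstract}
\maketitle

\section{Introduction}
We reprove the bounds of Shimizu and Tokushige \cite{ST} for $L$-systems that come from
Steiner systems. Our tools for the upper bounds are the basic properties of entropy and the
copy construction of Zhang and Yeung \cite{ZY}. The lower bounds need only linear algebra
over $\Q$ and K\H onig's theorem on doubly stochastic matrices.

Put $[n]:=\{1,\ldots,n\}$ and fix $L\subset\{0,\ldots,k-1\}$. A $(k,L)$-system is a family of
$k$-sets in which the size of the intersection of any two members lies in $L$, and
$m(n,k,L)$ denotes the size of a largest one on $[n]$. The study of this function goes back
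to Deza, Erd\H os, and Frankl \cite{DEF}, whose bound gives $m(n,k,L)=O(n^{|L|})$. Kupavskii
and Terekhov \cite{KT} described its growth rate in terms of entropy, and conjectured that
the basic entropy inequalities suffice to determine this rate.

For $k>b>t\geq2$, a design $S=S(t,b,k)$ is a family $\BB$ of $b$-subsets of $[k]$, the blocks,
such that each $t$-set $T$ is contained in a unique block $B(T)$. For $u\leq t$, each $u$-set
is then contained in $\lambda_u:=\binom{k-u}{t-u}/\binom{b-u}{t-u}$ blocks. We put
$L(S):=\{0,\ldots,t-1,b\}$. The bound $O(n^{t+1})$ has the right order for the small Witt
design $S(5,6,12)$ \cite{T}. It does not for the large Witt design $S(5,8,24)$, nor for
$S(4,7,23)$, $S(3,6,22)$, and $S(3,4,14)$, and this disproves the conjecture just mentioned.

\begin{theorem}[\cite{ST}]\label{thm1}
In each of the following cases, $m(n,k,L)\leq Cn^\beta$ for all $n\geq k$, with $C$ independent
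of $n$.
\[
\begin{array}{ccc}
\toprule
k&L&\beta\\
\midrule
24&\{0,1,2,3,4,8\}&169/29\\
23&\{0,1,2,3,7\}&140/29\\
22&\{0,1,2,6\}&111/29\\
14&\{0,1,2,4\}&111/29\\
\bottomrule
\end{array}
\]
\end{theorem}

As in \cite{ST}, we pass to a code whose agreement sets are governed by a design, and we use
four sets of coordinates that form a V\'amos configuration. At this point the Zhang--Yeung
inequality saves $1/6$ in the exponent. The saving $5/29$ is obtained in \cite{ST} from a
stronger inequality of Csirmaz \cite[Section~6.5]{Cs}, which is quoted there without proof.
Such inequalities are usually certified by linear programming; see \cite{DFZ,Ch}.

Our main contribution is a direct proof of the saving $5/29$, in Section~\ref{sec:core}. It
quotes no non-Shannon inequality, although we do not claim that the inequality implicit in it
is new. The rest of the proof does without F\"uredi's structure theorem, the Golay code, and
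the uniqueness of the Witt designs. For the last row only, we still need the classification
of the designs $S(3,4,14)$, as \cite{ST} does.

\begin{theorem}[\cite{ST}]\label{thm2}
If a design $S=S(t,b,k)$ with $k>b>t\geq2$ exists, then for some $c>0$ and all large $n$,
\[
m(n,k,L(S))\geq c\,n^{\,t+(t-1)/(\lambda_1-1)}.
\]
\end{theorem}

The four designs above have $\lambda_1=253,77,21,26$, so the exponents are $316/63$,
$307/76$, $31/10$, and $77/25$. R\"odl and Tengan \cite{RT} had earlier obtained some exponent
larger than $t$. We use the same arrangement of generic subspaces as \cite{ST}, where it is
analyzed with the dimension formula of Brakensiek, Gopi, and Makam \cite{BGM} and then
realized over finite fields. We check the one case of that formula that is needed by a direct
matching argument, and we work with integer points.

\section{Upper bounds}

\subsection{Entropy and copies}
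Random variables take finitely many values, and logarithms are to the base $q$, where
$q\geq2$ is the size of the alphabet below. Juxtaposition means a tuple of variables or a union
of sets. We use the chain rule, the bound $H(Y)\leq\log s$ for a variable with at most $s$
values, and submodularity:
\[
I(Y;Y'\mid W)=H(YW)+H(Y'W)-H(W)-H(YY'W)\geq0.
\]

A \emph{copy of $Y$ over $W$} is a new variable $Y'$ drawn from the conditional distribution
of $Y$ given $W$, and conditionally independent of all earlier variables given $W$
\cite{ZY,DFZ}. Thus $Y'W$ is distributed as $YW$, and
\begin{equation}\label{eq:copy}
H(YY'W)=H(YW)+H(Y\mid W)=2H(YW)-H(W).
\end{equation}

\subsection{V\'amos configurations and entropies}\label{sec:core}
Let $\BB$ be a design $S(3,b,k)$. For words $x,y\in[q]^k$, put $\Eq(x,y):=\{i:x_i=y_i\}$.
Following \cite{ST}, we call $\CC\subset[q]^k$ a \emph{$\BB$-agreement code} if, for distinct
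$x,y\in\CC$, the set $\Eq(x,y)$ is a block or has at most two elements. Four disjoint pairs
$A,B,C,D\subset[k]$ form a \emph{V\'amos configuration} if each of $AB,AC,AD,BC,BD$ lies in a
block, while none of $CD,ABC,ABD$ does.

Fix such a configuration and a nonempty $\BB$-agreement code $\CC$. The restrictions
$x_A,x_B,x_C,x_D$ of a word $x\in\CC$ are its \emph{vertices}, one of each of four types, and
$(x_A,x_B,x_C)$ and $(x_A,x_B,x_D)$ are its \emph{triangles}. Two vertices of a triangle are
\emph{adjacent} and form an \emph{edge}. Two words that agree on three points of a block agree
on the whole block, and two words that agree on a set lying in no block are equal. Hence:
\begin{itemize}
\item[(V1)] There are at most $q^2$ vertices of each type.
\item[(V2)] Each vertex is adjacent to at most $q$ vertices of each type.
\item[(V3)] A word $x$ is determined by either of its triangles, and also by $(x_C,x_D)$.
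\end{itemize}
Random vertices and edges will always have fixed types. So a random vertex has entropy at
most $2$, and entropy at most $1$ given an adjacent vertex. When a random word is under
discussion, we write $A,B,C,D$ also for its vertices.

The first two lemmas are forms of the argument of Zhang and Yeung \cite{ZY}.

\begin{lemma}\label{lem:two}
Let $V,V'$ be random vertices of the same type and $E$ a random edge, such that $VE$ and $V'E$
are always triangles. Then $2H(VV'E)\leq H(VV')+6$.
\end{lemma}

\begin{proof}
By the symmetry between $C$ and $D$, we may assume that $VE$ is the triangle $ABC$ of a random
word. Write $H'$ for entropy conditioned on $V'$. By (V3), submodularity, and (V2),
\begin{gather*}
H'(VE)=H'(CD)\leq H'(C)+H'(D),\\
H'(VE)+H'(D)=H'(ABD)+H'(D)\leq H'(AD)+H'(BD)\leq H'(A)+H'(B)+2.
\end{gather*}
Thus $2H'(VE)\leq H'(A)+H'(B)+H'(C)+2$. One of $A,B,C$ is $V$, and the other two are adjacent
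to $V'$, so $2H'(VE)\leq H'(V)+4$. Add $2H(V')$ to both sides and use $H(V')\leq2$.
\end{proof}

From now on, $X$ is a uniformly random word of $\CC$, with vertices $A,B,C,D$, and
$R:=H(X)=\log|\CC|$. Let $Z$ be a copy of $C$ over $AB$. Then $ABZ$ is a triangle, and
\eqref{eq:copy} together with $H(AB)\leq3$ gives
\begin{equation}\label{eq:M}
M:=H(XZ)=H(ABCZ)\geq2R-3.
\end{equation}

\begin{lemma}\label{lem:slack}
We have $\Delta:=I(C;D\mid Z)+I(A;B\mid CZ)+I(A;B\mid DZ)\leq23-6R$.
\end{lemma}

\begin{proof}
By (V3),
\[
\Delta=H(AC\mid Z)+H(BC\mid Z)+H(AD\mid Z)+H(BD\mid Z)-3H(X\mid Z).
\]
Each of the first four terms is at most $2$; for instance,
$H(AC\mid Z)\leq H(A\mid Z)+H(C\mid A)\leq2$. Moreover, $H(X\mid Z)=M-H(Z)\geq2R-5$.
\end{proof}

This already gives $R\leq23/6$, and it shows that $C$ and $D$ are nearly independent given $Z$
when $R$ is close to $23/6$. To exploit this, we move the edge $AB$ to the opposite side of a
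$4$-cycle, once among the common neighbors of $C$ and $Z$, and once among those of $D$ and $Z$.
The two new edges are nearly independent given $Z$, but they reveal little about $Z$, and this
will conflict with Lemma~\ref{lem:two}. The $4$-cycle is built as in entropy proofs of
Sidorenko's inequality; see, e.g., \cite{Sz}.

\begin{lemma}\label{lem:cycle}
For each $U\in\{C,D\}$ there is a random edge $E$ such that
\begin{itemize}
\item[(i)] $EZ$ is distributed as $ABC$,
\item[(ii)] $I(E;X\mid UZ)\leq2I(A;B\mid UZ)$,
\item[(iii)] $I(E;Z\mid X)\leq27-7R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A'$ be a copy of $A$ over $BUZ$, let $B'$ be a copy of $B$ over $AA'UZ$, and put $E:=A'B'$.

(i) The tuples $A'B'UZ$, $A'BUZ$, and $ABUZ$ have the same distribution, and $ABZ$ is
distributed as $ABC$.

(ii) Write $I'$ for mutual information conditioned also on $UZ$. Since $ABU$ determines $X$,
the chain rule and the definition of the two copies give
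\[
I'(E;X)=I'(A';AB)+I'(B';AB\mid A')=I'(A';B)+I'(B;A\mid A').
\]
The first term on the right equals $I'(A;B)$. The second is at most $I'(A;A'B)=I'(A;B)$.

(iii) Using \eqref{eq:copy} twice, and then $H(BUZ)\leq2+1+1$, we get
\begin{equation}\label{eq:oct}
H(XEZ)=2H(AA'BUZ)-H(AA'UZ)\geq4M-8-H(AA'UZ).
\end{equation}
Next, $H(AA'Z)\leq2+1+1$ and $H(AA'B'U)=H(AA'BU)$, so submodularity gives
\begin{align*}
H(AA'UZ)&\leq H(AA'U)+4-H(AA'),\\
H(XE)=H(AA'BB'U)&\leq2H(AA'BU)-H(AA'U).
\end{align*}
Add these and apply Lemma~\ref{lem:two} to the vertices $A,A'$ and the edge $BU$. The result is
$H(AA'UZ)+H(XE)\leq10$. With \eqref{eq:oct}, this yields $H(Z\mid XE)\geq4M-18$. Hence, by
\eqref{eq:M},
\[
I(E;Z\mid X)\leq(M-R)-(4M-18)=18-R-3M\leq27-7R.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:code}
If $\BB$ has a V\'amos configuration, then every $\BB$-agreement code $\CC\subset[q]^k$ has at
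most $q^{111/29}$ words.
\end{proposition}

\begin{proof}
Let $E$ and $F$ be the edges given by Lemma~\ref{lem:cycle} for $U=C$ and $U=D$, chosen
conditionally independent given $XZ$. The chain rule, this independence, and (ii) give
\begin{align*}
I(E;F\mid Z)\leq I(CE;DF\mid Z)&=I(C;D\mid Z)+I(E;D\mid CZ)+I(CE;F\mid DZ)\\
&\leq I(C;D\mid Z)+I(E;X\mid CZ)+I(X;F\mid DZ)\leq2\Delta.
\end{align*}
By (i) and Lemma~\ref{lem:slack}, it follows that
\begin{equation}\label{eq:first}
H(EFZ)=2R-H(Z)-I(E;F\mid Z)\geq2R-2-2(23-6R)=14R-48.
\end{equation}
The same independence gives $I(EF;Z\mid X)\leq I(E;Z\mid X)+I(F;Z\mid X)$. So, by \eqref{eq:M}
and (iii),
\begin{equation}\label{eq:second}
H(Z\mid EF)\geq H(Z\mid X)-I(EF;Z\mid X)\geq R-3-2(27-7R)=15R-57.
\end{equation}
Finally, let $Z'$ be a copy of $Z$ over $EF$. Each of $E,F$ forms a triangle with each of $Z,Z'$.
We use \eqref{eq:first} and \eqref{eq:second}, then \eqref{eq:copy}, submodularity, and
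Lemma~\ref{lem:two} for both $E$ and $F$:
\begin{align*}
29R-105&\leq H(EFZ)+H(Z\mid EF)=H(EFZZ')\\
&\leq H(ZZ'E)+H(ZZ'F)-H(ZZ')\leq6.
\end{align*}
Thus $R\leq111/29$.
\end{proof}

\subsection{The Steiner system $S(3,6,22)$}

\begin{lemma}\label{lem:22}
Every design $S(3,6,22)$ has a V\'amos configuration.
\end{lemma}

\begin{proof}
Here $\lambda_1=21$ and $\lambda_2=5$. If $p$ is a point of a block $K$, then each of the five
pairs $\{p,p'\}\subset K$ lies in four further blocks, and these are all of the $20$ other blocks
through $p$. So two distinct blocks that meet have exactly two common points.

Split a block $K$ into three pairs $A,B,G$. For $p\notin K$, the blocks through $A\cup\{p\}$ and
$B\cup\{p\}$ meet $K$ in $A$ and $B$, respectively, so they meet each other in a pair outside $K$.
These pairs partition the $16$ points outside $K$ into eight \emph{outer} pairs. For an outer
pair $C$, both $AC$ and $BC$ lie in blocks and $ABC$ does not. It remains to find outer pairs
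$C,D$ such that $CD$ lies in no block.

Suppose that there are none, and let $C$ be an outer pair. The blocks through $C$ split the
other $20$ points into $4$-sets. Each of $A$, $B$, and the seven other outer pairs lies within one
of these $4$-sets, and by parity so does $G$. Hence every block through an outer pair is a union
of three of our eleven pairs, as is $K$. Any two of the eleven pairs therefore lie in exactly
one such union. This is impossible, since $\binom{11}2=55$ is not divisible by $3$.
\end{proof}

\subsection{The Steiner system $S(3,4,14)$}
Mendelsohn and Hung \cite{MH} proved that there are exactly four designs $S(3,4,14)$ up to
isomorphism. Representatives $\BB_1,\ldots,\BB_4$ are listed in Appendix~\ref{app}, with
\texttt{a},\dots,\texttt{e} standing for $10,\ldots,14$. The pairs below were found in \cite{ST}.

\begin{lemma}\label{lem:14}
Every design $S(3,4,14)$ has a V\'amos configuration.
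\end{lemma}

\begin{proof}
In each row of the table, the six $4$-sets are blocks.
\begin{center}
\begin{tabular}{cccc}
\toprule
&$A,B,C,D$&$AB,AC,AD,BC,BD$&$K$\\
\midrule
$\BB_1$&\texttt{17 24 5c ab}&\texttt{1247 157c 17ab 245c 24ab}&\texttt{58ab}\\
$\BB_2$&\texttt{13 45 8a 9c}&\texttt{1345 138a 139c 458a 459c}&\texttt{89ab}\\
$\BB_3$&\texttt{16 23 79 bc}&\texttt{1236 1679 16bc 2379 23bc}&\texttt{579b}\\
$\BB_4$&\texttt{12 47 5e 8b}&\texttt{1247 125e 128b 457e 478b}&\texttt{568b}\\
\bottomrule
\end{tabular}
\end{center}
The set $CD$ meets $K$ in exactly three points, so it is not a block. The sets $ABC$ and $ABD$ are
too large to lie in a block.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
The passage from set systems to codes is a simple instance of the delta-system method of
\cite{DEF,Furedi}.

\begin{lemma}\label{lem:reduce}
Let $k>b>3$ and $L=\{0,1,2,b\}$. If every design $S(3,b,k)$ has a V\'amos configuration, then
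$m(n,k,L)=O(n^{111/29})$.
\end{lemma}

\begin{proof}
Let $\FF$ be a $(k,L)$-system on $[n]$. By averaging, some $k$-coloring of $[n]$ makes at least
$(k!/k^k)|\FF|$ members rainbow. Record each of them as the word in $[n]^k$ that lists its elements
by color. Two such words agree in at most two coordinates or in exactly $b$.

For a triple $T\subset[k]$, a $T$-class consists of all words with prescribed values on $T$. As
long as some nonempty $T$-class, for some $T$, has at most $k2^k$ words, delete it. This removes
$O(n^3)$ words in total. Let $\CC$ be the set of remaining words.

Fix $x\in\CC$ and a triple $T$. By the pigeonhole principle, the $T$-class of $x$ contains words
$y_1,\ldots,y_k$ for which $\Eq(x,y_j)$ is one and the same $b$-set $K$. Any two of them agree on
$K$, and hence nowhere else. So, at each of the $k-b$ coordinates outside $K$, a word $y$ of the
class agrees with at most one $y_j$. For some $j$ we therefore have
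$T\subset\Eq(y,y_j)\subset K$, which forces $\Eq(y,y_j)=K$. It follows that $\Eq(x,y)=K$ for every
$y\neq x$ in the class.

Consequently, the $b$-sets of the form $\Eq(x,y)$ with $y\in\CC$ make up a design $\BB_x$ with
parameters $S(3,b,k)$. For each design $\BB$, the words $x$ with $\BB_x=\BB$ form a $\BB$-agreement
code, so there are at most $n^{111/29}$ of them by Proposition~\ref{prop:code}. The number of
designs on $[k]$ does not depend on $n$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm1}]
Lemmas~\ref{lem:22}, \ref{lem:14}, and \ref{lem:reduce} give the rows $k=22$ and $k=14$. The members
of a $(k,L)$-system through a given point, with that point removed, form a $(k-1,L')$-system,
where $L':=\{l-1:0<l\in L\}$. Hence $m(n,k,L)\leq\frac nk\,m(n-1,k-1,L')$. This gives the row
$k=23$, and then the row $k=24$.
\end{proof}

\section{Lower bounds}
Let $\BB$ be a design $S(t,b,k)$, and put
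\[
a:=t-1,\qquad d:=\lambda_1-1,\qquad N:=td+a=a\lambda_1+d.
\]
The integers $\lambda_1>\cdots>\lambda_t=1$ are strictly decreasing, so $d\geq a$. As in \cite{ST},
we assign $a$ vectors to each block. Our vectors lie in $\Q^N$. Let $U_B$ be the span of the
vectors of a block $B$, and let $U_i:=\sum_{B\ni i}U_B$ for $i\in[k]$.

We show that a generic choice works by specializing to a pattern of zeros, a device that also
underlies \cite{BGM}. We use K\H onig's theorem, a standard consequence of Hall's theorem: a
doubly stochastic matrix has a set of positive entries with exactly one in each row and each
column.

\begin{lemma}\label{lem:generic}
The vectors can be chosen so that
\begin{itemize}
\item[(i)] any $N$ or fewer of them are linearly independent,
\item[(ii)] for every $t$-set $T$, the natural map $\Q^N\to\prod_{i\in T}\Q^N/U_i$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
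Let $G_i$ be the $N\times a\lambda_1$ matrix formed by the vectors of the blocks through $i$.
Condition (ii) for $T$ says that the linear map $(x,(w_i)_{i\in T})\mapsto(x+G_iw_i)_{i\in T}$ is
surjective. So (i) and (ii) require finitely many matrices to have full rank. Each requirement
is the nonvanishing of a polynomial in the entries of the vectors, namely the sum of the squares
of the maximal minors. A product of nonzero polynomials does not vanish at all rational points,
so it is enough to meet each requirement separately. This is trivial for (i).

Fix $T$, and partition the $N$ coordinates into a set $E_0$ of size $a$ and sets $E_j$ $(j\in T)$ of
size $d$. Give $B(T)$ the unit vectors of $E_0$. In the vectors of any other block $B$, put
distinct indeterminates in the coordinates of $\bigcup_{j\in T\setminus B}E_j$, and zeros elsewhere.
For $i\in T$, the rows of $G_i$ in $E_i$ are then zero. Delete them, together with the rows in $E_0$
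and the columns of $B(T)$, to obtain an $ad\times ad$ matrix $G_i'$.

We claim that $\det G_i'\neq0$. Replace each indeterminate belonging to a block $B$ by
$1/(d\,|T\setminus B|)$, so that every column sums to $1$. By inclusion--exclusion, the number of
blocks with a prescribed intersection with $T$ depends only on the size of that intersection.
Hence all rows have the same sum, and the matrix is doubly stochastic. K\H onig's theorem now
gives a monomial of $\det G_i'$, which cannot cancel.

Choose rational values that make these $t$ determinants nonzero. Then, for each $i\in T$, the
space $U_i$ consists of all vectors vanishing on $E_i$. Since the sets $E_i$ are disjoint, (ii)
holds for $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose the vectors as in Lemma~\ref{lem:generic}. By (i), $\dim U_B=a$ and $\dim U_i=N-d$. Also
$U_B\cap U_j=\{0\}$ for $j\notin B$, because $a+a\lambda_1\leq N$. By (ii), for a $t$-set $T$ the
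space $\bigcap_{i\in T}U_i$ has dimension $N-td=a$, so it equals its subspace $U_{B(T)}$. Now let
$v\neq0$ and $J(v):=\{i:v\in U_i\}$. If $J(v)$ contains a $t$-set $T$, then $v\in U_{B(T)}$, and so
$J(v)=B(T)$. Thus $|J(v)|\in L(S)$ in all cases.

For $i\in[k]$, take an integer $d\times N$ matrix $\Phi_i$ with kernel $U_i$. For $x\in[q]^N$, put
\[
F_x:=\{(i,\Phi_ix):i\in[k]\}.
\]
If $x\neq y$, then $|F_x\cap F_y|=|J(x-y)|\in L(S)$. So these sets form a $(k,L(S))$-system with
$q^N$ members. Their union has at most $\kappa q^d$ elements, with $\kappa$ independent of $q$.
Taking $q=\lfloor(n/\kappa)^{1/d}\rfloor$ gives $m(n,k,L(S))\geq cn^{N/d}$ for large $n$, and
$N/d=t+(t-1)/(\lambda_1-1)$.
\end{proof}

\subsection*{Use of AI}
This paper was written by an AI system. None of its arguments has been checked by computer.

\appendix
\section{The four designs $S(3,4,14)$}\label{app}
These lists are taken from \cite[Appendix~C]{ST}, which reports the enumeration showing that they
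are pairwise nonisomorphic designs. We have not repeated that enumeration. The lists are used
only for the row $k=14$ of Theorem~\ref{thm1}.

\begingroup\footnotesize
\medskip\noindent Blocks common to all four designs:
\begin{verbatim}
1236 1247 125e 128b 129a 12cd 1345 137d 138a 139c 13be 146e 148c
149b 14ad 156a 157c 1589 15bd 1679 168d 16bc 178e 17ab 19de 1ace
\end{verbatim}
\noindent Further blocks of $\BB_1$:
\begin{verbatim}
2348 2359 237c 23ae 23bd 245c 246d 249e 24ab 256b 2578 25ad 267a
268e 269c 279b 27de 289d 28ac 2bce 3469 347a 34bc 34de 356d 357b
358e 35ac 3678 36ab 36ce 379e 389b 38cd 39ad 4567 458d 459a 45be
468b 46ac 4789 47bd 47ce 48ae 49cd 568c 569e 579d 57ae 58ab 59bc
5cde 67be 67cd 689a 69bd 6ade 78ad 78bc 79ac 89ce 8bde 9abe abcd
\end{verbatim}
\noindent Further blocks of $\BB_2$:
\begin{verbatim}
2348 235c 2379 23ab 23de 245b 246c 249d 24ae 2569 257a 258d 2678
26ad 26be 27bd 27ce 289e 28ac 29bc 3467 349e 34ac 34bd 356e 3578
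359b 35ad 368b 369a 36cd 37ae 37bc 389d 38ce 456d 457e 458a 459c
4689 46ab 478b 479a 47cd 48de 4bce 567b 568c 579d 58be 59ae 5abc
5cde 67ac 67de 68ae 69bd 69ce 789c 78ad 79be 89ab 8bcd 9acd abde
\end{verbatim}
\noindent Further blocks of $\BB_3$:
\begin{verbatim}
234a 235d 2379 238e 23bc 245b 2468 249d 24ce 2569 2578 25ac 267c
26ab 26de 27ae 27bd 289c 28ad 29be 346c 347b 3489 34de 356b 357a
358c 359e 3678 369d 36ae 37ce 38bd 39ab 3acd 4567 458d 459c 45ae
469a 46bd 478a 479e 47cd 48be 4abc 568e 56cd 579b 57de 58ab 59ad
5bce 67ad 67be 689b 68ac 69ce 789d 78bc 79ac 89ae 8cde 9bcd abde
\end{verbatim}
\noindent Further blocks of $\BB_4$:
\begin{verbatim}
234d 235a 237c 238e 239b 2458 2469 24ac 24be 2567 259d 25bc 268c
26ab 26de 2789 27ae 27bd 28ad 29ce 346b 347a 3489 34ce 3569 357b
358c 35de 3678 36ae 36cd 379e 38bd 39ad 3abc 456d 457e 459c 45ab
467c 468a 478b 479d 48de 49ae 4bcd 568b 56ce 578d 579a 58ae 59be
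5acd 67ad 67be 689e 69ac 69bd 78ac 79bc 7cde 89ab 89cd 8bce abde
\end{verbatim}
\endgroup

\end{document}
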